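\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathfrak{alg}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
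\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cosp}{\mathrm{Cospan}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Cois}{\mathrm{CoisCorr}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\dArt}{\mathrm{dArt}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Ten}{\mathrm{Ten}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ddr}{\mathrm{d_{dR}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title[Non-degenerate coisotropic correspondences]{Non-degenerate coisotropic correspondences are Lagrangian correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
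\begin{abstract}
We prove that the symmetric monoidal $(\infty,n)$-category of $s$-shifted Lagrangian correspondences of derived Artin stacks is equivalent to the non-degenerate part of the $(\infty,n)$-category of $s$-shifted coisotropic correspondences, for all $n$ and $s$. This equivalence was conjectured by Haugseng, Melani and Safronov. It follows that Lagrangian and coisotropic intersections agree and that extended AKSZ theories lift to Poisson stacks. For $s>n$, it also makes deformation quantization a symmetric monoidal functor on Lagrangian correspondences.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Weinstein proposed to use Lagrangian correspondences as morphisms between symplectic manifolds, and coisotropic correspondences as morphisms between Poisson manifolds (\cite{Wei1,Wei2}). One hope was that quantization would become a functor. Correspondences compose by intersection, so for manifolds one needs transversality assumptions.

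Derived geometry removes these assumptions. Starting from the shifted symplectic structures of Pantev, To\"en, Vaqui\'e and Vezzosi (\cite{PTVV}), Calaque, Haugseng and Scheimbauer construct an $(\infty,n)$-category $\Lag_n^s$ of $s$-shifted symplectic stacks and iterated Lagrangian correspondences (\cite{CHS}). Classical AKSZ field theories take their values there. Starting from the shifted Poisson structures of \cite{CPTVV}, Haugseng, Melani and Safronov construct an $(\infty,n)$-category $\Cois_n^s$ of iterated coisotropic correspondences (\cite{HMS}). It is built from the higher Morita category of $\bP_{s-n+1}$-algebras, and deformation quantization applies on this side.

The two sides have been compared for a single object and for a single morphism. Non-degenerate Poisson structures are symplectic structures (\cite{CPTVV,Pri1}), and non-degenerate coisotropic structures are Lagrangian structures (\cite{MS,Pri2}). Tomi\'c uses the second result to identify arbitrary shifted Poisson structures with Lagrangian thickenings, first on schemes (\cite{Tom1}) and then on stacks (\cite{Tom2}). These results do not address composition. The conjecture \cite[3.4.4]{HMS} predicts that the whole category $\Lag_n^s$ is the non-degenerate part of $\Cois_n^s$. Its first case, that non-degenerate coisotropic intersections are Lagrangian intersections, is singled out as a missing input in the last section of \cite{Tom1}.

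\subsection{Main results}
We work over a field $k$ of characteristic zero, with derived Artin stacks locally of finite presentation. The notion of non-degenerate iterated coisotropic correspondence is left to be defined in \cite{HMS}. We show that an $i$-fold coisotropic correspondence $Z$ with boundary $\partial Z$ has an underlying map
\[\bL_Z\longrightarrow \bT_{Z/\partial Z}[i-s],\]
and we call the correspondence non-degenerate if this map is an equivalence for $Z$ and all its faces.

\begin{theorem}[\ref{thm:main}]
Let $n\geq1$ and $s\in\mathbf Z$. Non-degenerate coisotropic correspondences form a symmetric monoidal subcategory $\Cois_n^{s,\nd}$ of $\Cois_n^s$. There is an equivalence of symmetric monoidal $(\infty,n)$-categories
\[\Cois_n^{s,\nd}\simeq\Lag_n^s\]
which is the identity on the underlying iterated spans of stacks.
\end{theorem}

\begin{corollary}[\ref{cor:int}, \ref{cor:aksz}, \ref{cor:quant}]
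Non-degenerate coisotropic intersections agree with Lagrangian intersections. Every $s$-shifted symplectic stack defines a fully extended oriented field theory with values in $\Cois_n^s$. For $s>n$, deformation quantization is a symmetric monoidal functor on $\Lag_n^s$.
\end{corollary}

We use Pridham's compatibility equation $\mu(\omega,\pi)=\sigma(\pi)$ between a form and a Poisson structure (\cite{Pri1}). The difficulty is a mismatch of degrees: the forms are $s$-shifted, while the Poisson algebras in the Morita category are only $(s-n)$-shifted. The proof has three steps.
\begin{itemize}
\item We construct a \emph{transgression}, which makes a form on a cell of the Morita category act on that cell with its degree lowered by $n$. It comes from a single $n$-sphere in a universal Morita category, so it is automatically compatible with all compositions. The idea is modelled on the descent of local operators in topological field theory (see \cite{BBBDN}). We use it to prove a duality theorem for bilinear forms on cells (Section~\ref{sec:lin}).
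\item We transgress Pridham's equation and put a parameter in front of the Schouten bracket and of the de Rham differential. Induction on the order in this parameter reduces the comparison to the duality theorem (Section~\ref{sec:comp}).
\item All of this is natural in the ambient symmetric monoidal category, so formal localization carries it to stacks (Section~\ref{sec:proof}).
\end{itemize}
A route through compatible pairs is also suggested in \cite[3.4]{HMS}. Our category of compatible pairs is constructed differently, and we do not compare the two. We use neither Poisson additivity (\cite{Saf}) nor the comparison theorems quoted above. Apart from Corollary~\ref{cor:int}, we do not compare our equivalence with the earlier ones.

\section{Preliminaries}
Categories are $\infty$-categories, and $(\infty,n)$-categories are complete $n$-fold Segal spaces. We fix $n\ge1$ and $s$, and we set $r=s-n$. We denote by $\cM$ a $k$-linear stable presentably symmetric monoidal category, with unit $\one$. ``Natural in $\cM$'' refers to $k$-linear symmetric monoidal functors preserving colimits. We write $\Hom$ for mapping complexes, and ``perfect'' means dualizable.

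Several functors below are defined by chain-level formulas. Appendix~\ref{app} shows that such formulas, and identities between them, define coherent diagrams of symmetric monoidal categories, naturally in $\cM$.

\subsection{Cells and cospans}
The \defterm{faces} of an $i$-cell $x$ of an $n$-fold Segal space are $x$ and its iterated sources and targets. They form a poset. We write $\bar y$ for the identity $n$-cell on a cell $y$. A map of $n$-fold Segal spaces is an equivalence if it is one on the spaces of $i$-cells for $0\le i\le n$.

If $\cK$ has pushouts, a cell of the $(\infty,n)$-category $\Cosp_n(\cK)$ of \cite{Hau2} is a diagram in $\cK$ indexed by the poset of faces. Let $x=(A_y)$ be a cell of
\[\fC=\Cosp_n(\CAlg(\cM)).\]
We denote by $\Mod(x)$ the stable presentable category of diagrams $V$ of modules $V_y$ over the algebras $A_y$. We call $V$ perfect if every $V_y$ is. Let $V_{\partial y}$ be the colimit of the $V_z\otimes_{A_z}A_y$ over the faces $z<y$, and let
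\[V_{y/\partial}=\mathrm{cofib}(V_{\partial y}\to V_y).\]
For an $A_x$-module $N$, let $\delta N$ be the diagram with value $N$ at $x$ and $0$ elsewhere. Then
\[\Hom(\delta N,V)\simeq\Hom(N,V_x),\qquad \Hom(V,\delta N)\simeq\Hom(V_{x/\partial},N),\]
and $V_{\bar y/\partial}\simeq V_{y/\partial}[n-\dim y]$.

Suppose that a complex $E(x)$ is attached to each cell, functorially for faces and identities. Its \defterm{relative part} is
\[E^\rel(x)=\mathrm{fib}\Big(E(x)\to\lim_{y<x}E(y)\Big).\]
The complex $E(x)$ has a finite filtration with graded pieces $E^\rel(y)$, $y\le x$. We call $E$ \defterm{complete} if $E(y)\to E(\id_y)$ is always an equivalence. In that case $E^\rel(\id_y)$ is the fiber of the diagonal of $E^\rel(y)$, so
\begin{equation}\label{eq:loop}
E^\rel(y)\simeq E^\rel(\bar y)[n-\dim y].
\end{equation}
Thus a map of complete systems is an equivalence on $x$ as soon as it is one on the relative parts of the $n$-cells $\bar y$, $y\le x$.

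There are two basic complete systems. For a functor $\Phi:\cK\to\cM$, we set $\Gamma(x,\Phi)=\lim_{y\le x}\Hom(\one,\Phi_y)$. The proper faces of an $i$-cell form an $(i-1)$-sphere, so the relative part is $\Hom(\one,\Phi_x)[-i]$. We abbreviate
\[\Ten(V_1,\dots,V_p)=\Gamma(x,V_1\otimes_A\dots\otimes_AV_p).\]
The second system is $\Hom(V,N)$ for $V,N\in\Mod(x)$. Its relative part is $\Hom(V_{x/\partial},N_x)$.

\subsection{Morita categories}
From now on, monoidal categories have geometric realizations, preserved by the tensor product and by all monoidal functors considered. Let $\alg_n(\cE)$ be the Morita $n$-fold Segal space of an $\bE_n$-monoidal category $\cE$, before completion. We use the following facts.
\begin{itemize}
\item The functor $\alg_n$ preserves limits, as its definition by spaces of algebras shows. In particular it sends symmetric monoidal categories to symmetric monoidal objects.
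\item The Segal space of objects and $1$-cells of $\alg_n(\cE)$ is $\alg_1(\Alg_{\bE_{n-1}}(\cE))$. The mapping object from $A$ to $B$ is $\alg_{n-1}(\Bimod_{A,B}(\cE))$, for an $\bE_{n-1}$-monoidal structure given by relative tensor products, whose unit is the free bimodule $A\otimes B$ (\cite[Section 5]{Hau1}).
\item If $\cK$ is cocartesian, then $\alg_n(\cK)\simeq\Cosp_n(\cK)$ (\cite[2.5]{HMS}).
\end{itemize}
The $n$-cells with a given boundary are therefore the objects of an iterated bimodule category $\cE_\partial$. It is monadic over $\cE$. Its free objects are built from tensor products and realizations, so monoidal functors preserve them. For $\cK$ cocartesian, $\cK_\partial$ is the category of objects under the colimit of the boundary.

\begin{defn}
A symmetric monoidal category is \defterm{admissible} if its unit is initial and it comes with a conservative symmetric monoidal functor to a cocartesian category $\cK$.
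\end{defn}

The next lemma is a version of the completeness of pointed Morita categories; compare \cite{Sch}.

\begin{lm}\label{lm:complete}
If $\cE$ is admissible, then $\alg_n(\cE)$ is complete, and a cell is invertible whenever its image in $\Cosp_n(\cK)$ is.
\end{lm}
\begin{proof}
The two conditions of admissibility pass to the categories of algebras and of bimodules above. It is therefore enough to treat $1$-cells in a monoidal category. Let $M$ be an $(A,B)$-bimodule. Since the unit is initial, there are unique maps $A\to M\leftarrow B$ of left and right modules. The image of $M$ is invertible exactly when both are equivalences. If $B\simeq M$, a compatible left $A$-action is the same as an algebra map from $A$ to the endomorphism object of the right module $B$, which is $B$ (\cite[4.3.2, 4.7.1]{HA}). The bimodules with invertible image thus form the space of equivalences of algebras. The degeneracy map identifies this space with the space of algebras, which proves both claims.
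\end{proof}

\subsection{Poisson structures and forms with coefficients}\label{ssec:coeff}
Let $t$ have degree $0$ and weight $1$. We use the following weight-graded dg algebras over $k[t]$: the algebra $k[t]$ itself, $R_w=k[t]/t^{w+1}$, and for $w\ge1$
\[\widetilde R_w=k[t,\eta]/(t^{w+1},t\eta),\quad d\eta=t^w,\qquad\qquad k[\eta]=\widetilde R_w/t.\]
Here $\eta$ has degree $-1$ and weight $w$. We also allow their tensor products with a square-zero extension $k\oplus C$, where $C$ is a finite complex of weight $0$. The map $\widetilde R_w\to R_{w-1}$ is a quasi-isomorphism, and
\begin{equation}\label{eq:sq}
R_w=\widetilde R_w\times_{k[\eta]}k .
\end{equation}

Let $R$ be one of these algebras, with weight pieces $R^{(j)}$. For a commutative algebra $A$, set
\[\Pol^p=\Hom_A(\Sym^p(\Omega^1_A[r+1]),A),\qquad \DR^p=\Sym^p(\Omega^1_A[-1]).\]
An \defterm{$R$-Poisson structure} on $A$ is an element $\pi=\sum_{p\ge2}\pi_p$ of degree $r+2$, with $\pi_p\in\Pol^p\otimes R^{(p-2)}$, such that
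\[d\pi+\tfrac t2[\pi,\pi]=0 .\]
These are the algebras over a dg operad, whose category of algebras in $\cM$ we denote by $\cP_R$. It is admissible for the product $(A\otimes A',\pi+\pi')$. Similarly, we let
\[\Phi_R(A)=\Big(\prod_{p\geq2}\DR^p\otimes R^{(p-2)},\ d+t\,\ddr\Big)[r+2],\]
understood in the derived sense. An element of $\Phi_{k[t]}(A)[n]$ is an $s$-shifted closed $2$-form on $A$.

\begin{lm}\label{lm:coeff}
We have $\Alg_{\bP_{r+1}}(\cM)\simeq\cP_{k[t]}\simeq\lim_w\cP_{R_w}$ as symmetric monoidal categories. The functor $R\mapsto\cP_R$ preserves pullbacks along surjections and sends $\widetilde R_w\to R_{w-1}$ to an equivalence. The statements about limits and equivalences also hold after tensoring with $k\oplus C$, and for $\Phi_R$.
\end{lm}
\begin{proof}
A $k[t]$-Poisson structure is a shifted $L_\infty$-structure whose brackets are multiderivations. The corresponding operad maps quasi-isomorphically to $\bP_{r+1}$ (\cite{Mel}), compatibly with tensor products. It is the union of the operads for the $R_w$.

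Filter the kernel of a surjection by the weight and by $C$. This writes it as a tower of extensions whose kernel $I$ lies in a single weight $p-2$ and is killed by the augmentation ideal. By Lemma~\ref{lm:ops}, a lift along such an extension is a nullhomotopy of an obstruction in $\Pol^p\otimes I$. This description is stable under pullback, and the space of nullhomotopies is contractible when $I$ is acyclic. The claims for $\Phi_R$ are immediate.
\end{proof}

\section{Multilinear algebra in Morita categories}\label{sec:lin}
We first compute multilinear forms on a cell. We then construct the transgression, and use it to compare pairings with copairings.

\subsection{Multilinear forms on a cell}
Let $\cK$ be the category of commutative algebras $A$ with modules $V_1,\dots,V_p$. It is cocartesian, and the coproduct has modules $V_i\otimes A'\oplus A\otimes V_i'$. For a finite complex $C$, let $\cE^C$ be the category of such objects with an $A$-linear map
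\[T:V_1\otimes_A\dots\otimes_AV_p\to A\otimes C.\]
We give a coproduct the map $T+T'$, which vanishes on mixed terms. This makes $\cE^C$ admissible, with a zero section $z:\cK\to\cE^C$.

The space of lifts of a cell $(x,V_1,\dots,V_p)$ to $\alg_n(\cE^C)$ preserves finite limits in $C$. It therefore defines a complex
\[\Mult(V_1,\dots,V_p).\]
It is contravariant in each $V_i\in\Mod(x)$, as one sees by applying $\alg_n$ to chains of module maps with a form on the last term. By Lemma~\ref{lm:complete} it is a complete system.

\begin{prop}\label{prop:rel}
On an $n$-cell $x$, the natural maps
\[\Mult^\rel(V_1,\dots,V_p)\longleftarrow\Mult(\delta V_{1,x/\partial},\dots,\delta V_{p,x/\partial})\longrightarrow\Hom\Big(\bigotimes_iV_{i,x/\partial},A_x\Big)\]
are equivalences. The second map remembers only the form on the top face.
\end{prop}
\begin{proof}
Let $X\in\cK_\partial$ be the given cell, and put the zero form on its boundary. For $Y\to X$ in $\cK_\partial$, let $G(Y)$ be the fiber of
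\[\Map_{\cE^C_\partial}(zY,zX)\to\Map_{\cK_\partial}(Y,X).\]
Then $G(X)$ is the loop space of the space of relative lifts of $X$. As $C$ is arbitrary, it suffices to compute $G(X)$.

Define $G'(Y)$ in the same way after replacing each $V_i$ by $\delta V_{i,Y/\partial}$. There are maps, natural in $Y$,
\[G(Y)\longleftarrow G'(Y)\longrightarrow\Omega\Map_{A_Y}\Big(\bigotimes_iV_{i,Y/\partial},A_x\otimes C\Big).\]
All three functors turn geometric realizations into totalizations. Suppose that $Y$ is free on $Y_0\in\cK$. Then $zY$ is free on $zY_0$, and $V_{i,Y/\partial}\simeq V_{i,Y_0}\otimes_{A_{Y_0}}A_Y$. By adjunction, all three terms are $\Omega\Map_{A_{Y_0}}(\bigotimes_iV_{i,Y_0},A_x\otimes C)$, and the two maps are the identity. We conclude with the monadic bar resolution of $X$.
\end{proof}

Let $b\in\Mult(V_1,V_2)$ be a pairing on an $n$-cell. Its restriction to $(\delta V_{1,x},V_2)$ is relative, since the first module vanishes on the boundary. Proposition~\ref{prop:rel} turns this restriction, and the one to $(V_1,\delta V_{2,x})$, into maps
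\[\kappa_1:V_{1,x}\to (V_{2,x/\partial})^\vee,\qquad\kappa_2:V_{2,x}\to (V_{1,x/\partial})^\vee.\]

\begin{defn}\label{def:nd}
A pairing on a cell $x$ is \defterm{left} (resp.\ \defterm{right}) \defterm{non-degenerate} if $\kappa_1$ (resp.\ $\kappa_2$) is an equivalence on $\bar y$ for each face $y\le x$. It is \defterm{non-degenerate} if it is both.
\end{defn}

\subsection{Transgression}\label{ssec:trans}
Let $\cB$ be admissible over $\cK$, and let $\Phi:\cK\to\cM$ be a shift of $\Phi_R$, of $\DR^p$, or of a tensor product of the modules. Let $\cB\ltimes\Phi$ be the category of pairs $(\beta,c:\one\to\Phi(\beta))$, with the product $(\beta\otimes\beta',c+c')$. Suppose we are given an admissible category $\cE$ over $\cB$ with a section $z$, and a symmetric monoidal functor over $\cB$
\[g:\cB\ltimes\Phi\to\cE,\qquad g(\beta,0)=z\beta .\]
We will construct a functor over $\alg_n(\cB)$
\begin{equation}\label{eq:trans}
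\widehat g:\alg_n(\cB)\times_{\Cosp_n(\cK)}\Cosp_n(\cK\ltimes\Phi)\longrightarrow\Omega^n\alg_n(\cE).
\end{equation}
Loops are taken fiberwise over $\alg_n(\cB)$, at $z$. A cell of the source is a cell $x$ of $\alg_n(\cB)$ together with a point of $\Gamma(x,\Phi)$.

Give $\cM$ the monoidal structure $\oplus$. Let $\cM_*$ be the category of pairs $(W,u:\one\to W)$, with the product $(W\oplus W',u+u')$. Its Morita Segal space is not complete, and we let
\[\cU\longrightarrow\Cosp_n(\cM)\]
be its completion.

\begin{lm}\label{lm:bc}
If $X\to\Cosp_n(\cM)$ is a functor with $X$ complete, then $X\times_{\Cosp_n(\cM)}\cU$ is the completion of $X\times_{\Cosp_n(\cM)}\alg_n(\cM_*)$.
\end{lm}
\begin{proof}
A map to a complete object is a completion if and only if it is fully faithful and essentially surjective (\cite[Section 7]{Hau2}). As the target is complete, this says that the map on $i$-cells with any fixed boundary is surjective on $\pi_0$ for $i<n$, and an equivalence for $i=n$. These conditions are stable under pullback.
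\end{proof}

The fiber of $\alg_n(\cM_*)$ over an object $W$ is $\alg_n$ of the grouplike $\bE_\infty$-space $\Map(\one,W)$. Its spaces of $i$-cells are contractible for $i<n$, and its space of $n$-cells is $\Map(\one,W)$. By Lemma~\ref{lm:bc}, the fiber of $\cU$ is the $\infty$-groupoid
\begin{equation}\label{eq:fiber}
\cU_W\simeq B^n\Map(\one,W).
\end{equation}
Let $\tau\in\Omega^n\cU_\one$ correspond to the identity of $\one$. It comes from $\cM=\Mod_k$, so it is natural in $\cM$.

Let $\cB_\Phi$ be the category of triples $(\beta,W,w:W\to\Phi(\beta))$, where the product takes the direct sum of the objects $W$. It is admissible over the cocartesian category $\cK_\Phi$. The fiber of $\cK_\Phi$ over $W=\one$ is $\cK\ltimes\Phi$. Hence the source of \eqref{eq:trans} is the fiber of $\alg_n(\cB_\Phi)\to\Cosp_n(\cM)$ over the object $\one$.

The formula $(\beta,W,w,u)\mapsto g(\beta,wu)$ defines a symmetric monoidal functor $\cB_\Phi\times_\cM\cM_*\to\cE$. By Lemmas~\ref{lm:complete} and~\ref{lm:bc}, the induced functor on Morita categories extends uniquely to
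\begin{equation}\label{eq:ext}
\alg_n(\cB_\Phi)\times_{\Cosp_n(\cM)}\cU\longrightarrow\alg_n(\cE).
\end{equation}

\begin{defn}
The \defterm{transgression} $\widehat g$ is the restriction of \eqref{eq:ext} along $\tau:S^n\to\cU_\one$.
\end{defn}

The construction is natural in $\cM$ and in $(\cB,\Phi,\cE,g)$. An identity between two formulas $g$ therefore gives an equivalence between their transgressions.

The functor $\widehat g$ is also symmetric monoidal, for the addition of elements of $\Phi$. Indeed, $\cB_\Phi$ is a commutative monoid in symmetric monoidal categories over $\cM$, for the operation
\[(\beta,W,w)\cdot(\beta',W,w')=(\beta\otimes\beta',W,w+w').\]
Since $(w+w')u=wu+w'u$, the functor $\cB_\Phi\times_\cM\cM_*\to\cE\times\cM_*$ is a map of commutative monoids over $\cM_*$. This structure is preserved by $\alg_n$, by completion (Lemma~\ref{lm:bc}), and by restriction along $\tau$.

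Now let $x$ be an $n$-cell. A relative point $c$ of $\Gamma(x,\Phi)$ is an $n$-fold loop $c_x$ in $\Map(\one,\Phi_x)$. Put $c_x$ on the top face of $x$ and $0$ on the boundary. Applying $g$ facewise gives an $n$-fold loop $g(x,c_x)$ of cells of $\alg_n(\cE)$, constant on the boundary.

\begin{lm}\label{lm:lambda}
There is a constant $\lambda\in k^\times$, depending only on $n$, such that $\widehat g(x,c)\simeq g(x,\lambda c_x)$ relative to the boundary, for all relative $c$.
\end{lm}
\begin{proof}
A map $f:W\to W'$ between cells of $\Cosp_n(\cM)$ induces a map $f_*$ between the fibers of $\cU$ over these cells. The identity $(w'f)u=w'(fu)$ and uniqueness of extensions to the completion show that \eqref{eq:ext} takes the same value on $(x,w'f,u)$ and on $(x,w',f_*u)$.

A relative point $c$ factors as
\[\one\xrightarrow{\ \theta\ }\delta(\one[n])\xrightarrow{\ c_x\ }\Phi,\]
where $\one$ is the constant $n$-cell and $\theta$ is its canonical map to $\delta(\one_{x/\partial})$. The cell $\delta(\one[n])$ has zero boundary. Since completion is fully faithful, the fibers of $\cU$ and of $\alg_n(\cM_*)$ over it are both $\Map(\one,\one[n])$. So $\theta_*\tau$ is a point of $\Omega^n\Map(\one,\one[n])$. It comes from $\Mod_k$, hence it is a scalar $\lambda$. This gives the formula.

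To see that $\lambda\neq0$, take $\cM=\Mod_k$ and the object $W=k[n]$. By \eqref{eq:fiber}, the map $f\mapsto f_*\tau$ is an equivalence $\Map(\one,W)\to\Omega^n\cU_W$. Neither side changes when $W$ is replaced by an identity cell on $W$. On relative parts over $\overline W$ we therefore get the $n$-fold looping of this equivalence, which is a bijection $k\to k$. Every relative $f$ factors through $\theta$, so this map would be zero if $\lambda$ were zero.
\end{proof}

We replace $\tau$ by $\lambda^{-1}\tau$, so that $\lambda=1$ from now on.

We apply this to contractions. Given pairings $b_i\in\Mult(V_i,V_i')$, we can contract an element of $V_1\otimes\dots\otimes V_p$ with all the $b_i$. Given $b\in\Mult(V_1,V_2)$, we can contract it with the first factor of an element of $V_1\otimes N$. These formulas are symmetric monoidal, because pairings vanish on mixed terms. Their transgressions, taken with coefficients in all finite complexes $C$, are maps of complete systems
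\begin{align}
\Ten(V_1,\dots,V_p)[n]&\longrightarrow\Mult(V_1',\dots,V_p'),\label{eq:total}\\
b^\sharp:\Ten(V_1,N)[n]&\longrightarrow\Hom(V_2,N).\label{eq:partial}
\end{align}

\begin{prop}\label{prop:contr}
On the relative parts of an $n$-cell, the map \eqref{eq:total} is induced by the tensor product of the maps $\kappa_1$ of the $b_i$, and the map \eqref{eq:partial} is induced by $\kappa_1\otimes\id_{N_x}$.
\end{prop}
\begin{proof}
We have $\Ten^\rel(V_1,\dots,V_p)\simeq\Ten(\delta V_{1,x},\dots,\delta V_{p,x})$. By naturality we may replace $V_i$ by $\delta V_{i,x}$ and restrict $b_i$. By Proposition~\ref{prop:rel}, $b_i$ is then pulled back along $V_i'\to\delta V'_{i,x/\partial}$ from a pairing whose value on the top face is $\kappa_1$. By naturality again, we may replace $V'_i$ by $\delta V'_{i,x/\partial}$. Now all modules are supported on the top face, and Proposition~\ref{prop:rel} says that a form is determined by its value there. By Lemma~\ref{lm:lambda}, this value is the ordinary contraction. The same argument applies to \eqref{eq:partial}.
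\end{proof}

\subsection{Pairings and copairings}
Fix a cell $x$ of $\fC$. A \defterm{copairing} is a point $c$ of $\Ten(V_1,V_2)[n]$, with $V_1$ and $V_2$ perfect. It is \defterm{non-degenerate} if, for each face $y$, the induced map
\begin{equation}\label{eq:cop}
(V_{2,y/\partial})^\vee\longrightarrow V_{1,y}[n-\dim y]
\end{equation}
is an equivalence.

\begin{lm}\label{lm:nd}
Let $b\in\Mult(V_1,V_2)$. In (2) and (3), assume that $V_1$ and $V_2$ are perfect, and let $c$ be a copairing.
\begin{enumerate}
\item The pairing $b$ is right non-degenerate if and only if $f\mapsto b(1\otimes f)$ is an equivalence $\Hom(N,V_2)\to\Mult(V_1,N)$ for all $N$.
\item It is left non-degenerate if and only if $b^\sharp$ is an equivalence for all perfect $N$.
\item The copairing $c$ is non-degenerate if and only if $c^\flat:f\mapsto(1\otimes f)c$ is an equivalence $\Hom(V_2,N)\to\Ten(V_1,N)[n]$ for all perfect $N$. This condition is symmetric in $V_1$ and $V_2$.
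\end{enumerate}
\end{lm}
\begin{proof}
On relative parts at a face $y$, the three maps are induced by $\kappa_2$ on $\bar y$, by $\kappa_1$ on $\bar y$, and by \eqref{eq:cop}. This follows from \eqref{eq:loop} and Propositions~\ref{prop:rel} and~\ref{prop:contr}. Hence non-degeneracy makes them equivalences.

For the converse in (1), let $N$ be freely generated by a module at $y$, so that $N_{z/\partial}=0$ for $z\ne y$. In (2) and (3), let $N$ vanish away from $y$, and let $N_y$ be the dual of the cone of the map to be tested. In each case only the relative part at $y$ survives, and the converse follows.

For the symmetry we use induction on $i=\dim y$, as in the Lagrangian intersection theorem of \cite{PTVV}. The copairing maps the fiber sequence
\[(V_{2,y/\partial})^\vee\to V_{2,y}^\vee\to V_{2,\partial y}^\vee
\quad\text{to}\quad
\big(V_{1,y}\to V_{1,y/\partial}\to V_{1,\partial y}[1]\big)[n-i].\]
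The first component is \eqref{eq:cop}, and the second is the transpose of its mirror image. It suffices to see that the third is an equivalence. For $i=0$ it is $0\to0$. Otherwise let $y^\pm$ be the source and target of $y$. After base change to $A_y$, the third component is the middle of a map from
\[(V_{2,y^+/\partial})^\vee\to V_{2,\partial y}^\vee\to V_{2,y^-}^\vee
\quad\text{to}\quad
\big(V_{1,y^+}\to V_{1,\partial y}\to V_{1,y^-/\partial}\big)[n-i+1].\]
Its outer components are equivalences by induction.
\end{proof}

Given $b$ and $c$, set $e_2=b^\sharp(c)\in\Hom(V_2,V_2)$. The mirror construction gives $e_1\in\Hom(V_1,V_1)$. Let $\mu_b(c)\in\Mult(V_1,V_2)$ be the transgressed contraction of both factors of $c$ with $b$. The corresponding chain-level identities give
\begin{equation}\label{eq:e}
\mu_b(c)\simeq b(e_1\otimes1)\simeq b(1\otimes e_2),\qquad b^\sharp c^\flat(f)\simeq f e_2 .
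\end{equation}
A \defterm{compatibility} between $b$ and $c$ is a path $\mu_b(c)\simeq b$.

\begin{thm}\label{thm:dual}
Let $V_1$ and $V_2$ be perfect.
\begin{enumerate}
\item Let $(b,c)$ be compatible. Then $b$ is non-degenerate if and only if $c$ is non-degenerate and $e_1,e_2$ are invertible. In this case $e_1\simeq\id$ and $e_2\simeq\id$.
\item The space of compatible pairs with $b$ non-degenerate maps by equivalences to the space of non-degenerate pairings and to the space of non-degenerate copairings.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that $b$ is non-degenerate. Since $b(1\otimes e_2)\simeq b$, Lemma~\ref{lm:nd}(1) gives $e_2\simeq\id$, and likewise $e_1\simeq\id$. By \eqref{eq:e}, $c^\flat$ is inverse to the equivalence $b^\sharp$, so $c$ is non-degenerate. Conversely, if $c^\flat$ and $e_2$ are invertible, then so is $b^\sharp$. Thus $b$ is left non-degenerate, and the mirror argument shows that it is right non-degenerate.

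(2) If $b$ is non-degenerate, then $\mu_b$ is an equivalence by Proposition~\ref{prop:contr}. This proves the first claim.

For the second, fix $V_1$ and let $V_2$ vary among perfect diagrams. It is enough to prove that the map is an equivalence on total spaces, since it is a map over the space of all $V_2$. By Lemma~\ref{lm:nd}, a non-degenerate pair $(V_2,b)$ represents $\Mult(V_1,-)$. A non-degenerate pair $(V_2,c)$ corepresents $\Ten(V_1,-)[n]$ on perfect diagrams. Using the first claim, both total spaces are therefore empty or contractible. It remains to construct one non-degenerate pairing.

By Proposition~\ref{prop:rel} and \eqref{eq:loop}, $\Mult(V_1,-)$ sends colimits in $\Mod(x)$ to limits. So it is represented by some $(V_2,b)$. By Lemma~\ref{lm:nd}(1), $b$ is right non-degenerate, and in particular $V_2$ is perfect. The mirror image of Lemma~\ref{lm:nd}(2) provides a copairing $c$ with $e_1\simeq\id$. The mirror image of \eqref{eq:e} and Lemma~\ref{lm:nd}(3) show that $c$ is non-degenerate. Finally $b(1\otimes e_2)\simeq\mu_b(c)\simeq b(e_1\otimes1)\simeq b$. Hence the pair is compatible and $e_2\simeq\id$. By (1), $b$ is non-degenerate.
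\end{proof}

\section{Poisson cells and Lagrangian cells}\label{sec:comp}
We now prove the algebraic form of the main theorem.

\subsection{Compatible cells}
For $R$ as in Section~\ref{ssec:coeff}, consider the $(\infty,n)$-categories over $\fC$
\[\fP_R=\alg_n(\cP_R),\qquad\fI_R=\Cosp_n(\CAlg(\cM)\ltimes\Phi_R[n]).\]
For $R=k[t]$ we drop the subscript. Thus $\fP=\alg_n(\Alg_{\bP_{s-n+1}}(\cM))$, and $\fI$ is the category of $s$-shifted isotropic cospans.

Following \cite{Pri1}, for an $R$-Poisson structure $\pi$ we let $\mu(-,\pi)$ be the $R$-linear algebra map from forms to polyvectors with
\[\mu(a,\pi)=a,\qquad\mu(\ddr a,\pi)=[\pi,a],\]
and we set $\sigma(\pi)=\sum_p(p-1)\pi_p$. Checking on the generators $a$ and $\ddr a$ shows that $\mu(-,\pi)$ intertwines $d+t\,\ddr$ with $d+t[\pi,-]$. It sends $\DR^p\otimes R^{(p-2)}$ into $\prod_{q\ge p}\Pol^q\otimes R^{(q-2)}$. The element $\sigma(\pi)$ is closed for $d+t[\pi,-]$, because $\sigma$ is a derivation of the Schouten bracket. Both formulas are additive on tensor products.

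We therefore have symmetric monoidal functors over $\cP_R$,
\begin{align*}
\cP_R&\to\cP_{R[\eps]},&\pi&\mapsto\pi+\eps\,\sigma(\pi),\\
\cP_R\ltimes\Phi_R[n]&\to\cP_{R[\eps_n]},&(\pi,\omega)&\mapsto\pi+\eps_n\,\mu(\omega,\pi),
\end{align*}
where $\eps$ and $\eps_n$ have square zero and degrees $0$ and $-n$. By Lemma~\ref{lm:coeff}, the fiberwise loop object $\Omega^n\fP_{R[\eps_n]}$ is $\fP_{R[\eps]}$. Applying $\alg_n$ to the first functor and transgressing the second, we obtain two symmetric monoidal functors over $\fP_R$,
\[\sigma,\ \widehat\mu:\fP_R\times_\fC\fI_R\longrightarrow\fP_{R[\eps]}.\]

\begin{defn}
The symmetric monoidal $(\infty,n)$-category $\Comp_R$ of \defterm{compatible cells} is the equalizer of $\sigma$ and $\widehat\mu$ in $(\infty,n)$-categories over $\fP_R$.
\end{defn}

A cell of $\fC$ has a diagram $\bL$ of cotangent complexes. The reduction of $\pi$ along $R\to k$ is a bivector $\pi_2$, and it defines a pairing on $(\bL,\bL[r])$. The reduction of $\omega$ is a $2$-form $\omega_2$, and it defines a copairing on the same modules.

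\begin{defn}\label{def:ndcell}
Let $\fP_R^\nd$ and $\Comp_R^\nd$ consist of the cells for which $\bL$ is perfect and $\pi_2$ is non-degenerate. Let $\fI_R^\nd$ consist of the cells for which $\bL$ is perfect and $\omega_2$ is non-degenerate.
\end{defn}

On a face $y$ of dimension $i$, these conditions concern the maps
\[\bL_y\to\bT_{y/\partial}[i-s]\qquad\text{and}\qquad\bT_{y/\partial}\to\bL_y[s-i],\]
where $\bT_{y/\partial}=(\bL_{y/\partial})^\vee$. The second condition says that the objects are symplectic and that each higher face is Lagrangian in its boundary. So $\fI^\nd$ consists of the iterated Lagrangian cospans. These are stable under composition and tensor product by \cite{CHS}. That statement only involves the diagram of cotangent complexes and its copairing, so it holds in $\cM$.

\subsection{The comparison}
\begin{prop}\label{prop:cells}
For $R=R_w$ and for $R=k[t]$, the projections
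\[\fP_R^\nd\longleftarrow\Comp_R^\nd\longrightarrow\fI_R^\nd\]
are equivalences on spaces of $i$-cells, for all $i$.
\end{prop}
\begin{proof}
We work over a fixed cell $x$ of $\fC$ with $\bL$ perfect.

\emph{The case $R=k$.} Only $\pi_2$ and $\omega_2$ are present, and neither the Schouten bracket nor $\ddr$ appears in their equations. Bivectors and $2$-forms are the homotopy fixed points of transposition on pairings and on copairings. We normalize the copairing $c$ of $\omega_2$ so that, at chain level, $\mu(\omega_2,\pi_2)$ is the contraction of both factors of $c$ with $\pi_2$. This contraction commutes with transposition, and so does its transgression. Moreover $\sigma(\pi_2)=\pi_2$. Our diagram is thus obtained from that of Theorem~\ref{thm:dual}(2) by taking homotopy fixed points, and the claim follows. By transposition, $e_1$ and $e_2$ agree up to the shift. We call this endomorphism $e$.

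\emph{The case $R=k[\eta]$.} Set $p=w+2$. Here $t=0$, so the data are $\pi=\pi_2+\eta\pi_p$ and $\omega=\omega_2+\eta\omega_p$, with four independent components. Fix a cell $(\pi_2,\omega_2)$ of $\Comp_k^\nd$. At chain level, the coefficient of $\eta$ in $\mu(\omega,\pi)-\sigma(\pi)$ is
\begin{equation}\label{eq:linear}
\mu(\omega_p,\pi_2)+e\cdot\pi_p-(p-1)\pi_p,
\end{equation}
where $e\cdot\pi_p$ is the sum of the $p$ ways of applying $e$ to one argument of $\pi_p$. Indeed, view polyvectors as functions of a covector, and let $\partial$ be the derivative in that covector. Then $\mu(\omega_2,\pi)=\frac12c(\partial\pi,\partial\pi)$, and $c(\partial\pi_2,\partial(-))$ is the derivation extending $e$.

By naturality of transgression, \eqref{eq:linear} also describes the $\eta$-component of $\widehat\mu-\sigma$ on $x$. Since $e\simeq\id$, this component is
\[(\omega_p,\pi_p)\longmapsto\widehat\mu(\omega_p,\pi_2)+\pi_p .\]
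For fixed $\omega_p$ it is an equivalence in $\pi_p$. The map $\omega_p\mapsto\widehat\mu(\omega_p,\pi_2)$ is, up to a non-zero scalar, a retract of \eqref{eq:total} by symmetrization. So it is an equivalence by Proposition~\ref{prop:contr}. The space of solutions therefore projects by equivalences to the space of all $\omega_p$ and to the space of all $\pi_p$. Together with the first case, this proves the claim for $k[\eta]$.

\emph{Induction.} By Lemma~\ref{lm:coeff}, each of the functors $\fP_R$, $\fI_R$ and $\fP_{R[\eps]}$ of $R$ inverts $\widetilde R_w\to R_{w-1}$, preserves the pullback \eqref{eq:sq}, and preserves the limit $k[t]=\lim_w R_w$ of graded algebras. The same is then true of $\Comp_R$. It remains true for non-degenerate cells, since non-degeneracy depends only on the reduction to $k$. The claim for $R_w$ thus follows from the claims for $R_{w-1}$, $k[\eta]$ and $k$. Passing to the limit gives it for $k[t]$.
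\end{proof}

\begin{thm}\label{thm:alg}
The non-degenerate cells form a symmetric monoidal subcategory $\fP^\nd$ of $\alg_n(\Alg_{\bP_{s-n+1}}(\cM))$. There is an equivalence of symmetric monoidal $(\infty,n)$-categories over $\fC$, natural in $\cM$,
\[\fP^\nd\simeq\fI^\nd.\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:dual}(1), a compatible cell is non-degenerate exactly when it is Lagrangian and $e$ is invertible. Being a transgression, $e$ is part of a symmetric monoidal functor, natural in $\cM$. So its value on a composite is a pushout of its values on the factors, and its value on a tensor product is their sum. It follows that $\Comp^\nd$ is stable under identities, composition, tensor product and change of $\cM$. By Proposition~\ref{prop:cells}, composable cells of $\fP^\nd$ lift to composable cells of $\Comp^\nd$, so $\fP^\nd$ has the same stability properties. The two projections are now symmetric monoidal functors, natural in $\cM$, which are equivalences on cells. Hence they are equivalences.
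\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Formal localization and spans with coefficients}
Let $\dArt$ be the category of derived Artin stacks locally of finite presentation. Formal localization attaches to $X\in\dArt$ a $k$-linear symmetric monoidal category $\cM_X$, contravariant in $X$, and an algebra $P_X^\infty\in\CAlg(\cM_X)$. We enlarge the universe so that $\cM_X$ is presentable. We use the following facts (\cite[Sections 2.3, 2.4 and 3.2]{CPTVV}, \cite[3.1]{HMS}).
\begin{itemize}
\item A map $f:X\to Y$ induces $f^*P_Y^\infty\to P_X^\infty$, and pullbacks of stacks give pushouts of algebras.
\item Closed forms on $X$ are naturally equivalent to closed forms on $P_X^\infty$.
\item There is a natural exact, conservative, symmetric monoidal functor from perfect complexes on $X$ to $P_X^\infty$-modules. It sends $\bL_X$ to the cotangent complex of $P_X^\infty$, compatibly with forms.
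\end{itemize}

For a functor $F$ from $\dArt^{\mathrm{op}}$ to symmetric monoidal $(\infty,n)$-categories, there is a symmetric monoidal $(\infty,n)$-category $\Span_n(\dArt;F)$ of spans with coefficients in $F$. It is functorial in $F$. A cell consists of a cell $(X_y)$ of $\Span_n(\dArt)$ and compatible cells of the $F(X_y)$. If $F=\Cosp_n\circ G$, then
\begin{equation}\label{eq:span}
\Span_n(\dArt;F)\simeq\Cosp_n\big(\textstyle\int G\big),
\end{equation}
where $\int G\to\dArt^{\mathrm{op}}$ is the cocartesian fibration of $G$ (\cite[2.3, 2.4]{HMS}).

We regard $\fC$, $\fP$ and $\fI$ as functors of $X$ by taking $\cM=\cM_X$. By \eqref{eq:span}, the section $P^\infty$ defines a functor $\Span_n(\dArt)\to\Span_n(\dArt;\fC)$. For $F$ over $\fC$ we set
\[\mathrm{Corr}(F)=\Span_n(\dArt)\times_{\Span_n(\dArt;\fC)}\Span_n(\dArt;F).\]
By definition, $\Cois_n^s=\mathrm{Corr}(\fP)$ (\cite[3.3]{HMS}). We call one of its cells non-degenerate if its coefficients lie in $\fP^\nd$. The category $\Lag_n^s$ is the subcategory of Lagrangian cells in $\Span_n(\dArt_{/\mathcal A^{2,\mathrm{cl}}(s)})$.

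\subsection{Proof of the theorem}
\begin{thm}\label{thm:main}
For all $n\geq1$ and $s\in\mathbf Z$, the non-degenerate cells form a symmetric monoidal subcategory of $\Cois_n^s$, and there is a symmetric monoidal equivalence over $\Span_n(\dArt)$
\[\Cois_n^{s,\nd}\simeq\Lag_n^s.\]
\end{thm}
\begin{proof}
Theorem~\ref{thm:alg} is natural in $\cM$. So $\Cois_n^{s,\nd}=\mathrm{Corr}(\fP^\nd)$ is a symmetric monoidal subcategory, and it is equivalent to $\mathrm{Corr}(\fI^\nd)$.

Apply \eqref{eq:span} to $G(X)=\CAlg(\cM_X)$ and to $G(X)=\CAlg(\cM_X)\ltimes\Phi_{k[t]}[n]$. Since $\Cosp_n$ preserves pullbacks, $\mathrm{Corr}(\fI)$ is the category of iterated spans of stacks $X$ with an $s$-shifted closed $2$-form on $P_X^\infty$. The comparison of closed forms gives
\[\mathrm{Corr}(\fI)\simeq\Span_n(\dArt_{/\mathcal A^{2,\mathrm{cl}}(s)}).\]
On both sides the monoidal structure is the product of stacks with the sum of forms.

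For a cell $(X_y)$, the cotangent diagram of its coefficient in $\fI(X_y)$ comes from the pullbacks to $X_y$ of the $\bL_{X_z}$, $z\le y$. By conservativity, all the coefficients lie in $\fI^\nd$ exactly when the cell is Lagrangian. Hence $\mathrm{Corr}(\fI^\nd)\simeq\Lag_n^s$.
\end{proof}

\begin{cor}\label{cor:int}
Let $L_1\to X\leftarrow L_2$ be $s$-shifted Lagrangian morphisms. Give them the coisotropic structures provided by Theorem~\ref{thm:main} for $n=1$. The $(s-1)$-shifted Poisson structure $\pi$ on their coisotropic intersection $L_1\times_XL_2$ is non-degenerate. It satisfies Pridham's equation $\mu(\omega,\pi)\simeq\sigma(\pi)$ with the symplectic form $\omega$ of the Lagrangian intersection.
\end{cor}
\begin{proof}
Both intersections are the composite $*\to X\to*$, so $(\pi,\omega)$ is a non-degenerate compatible cell. Its boundary is trivial, so $\omega$ is relative, and $\widehat\mu(\omega,\pi)\simeq\mu(\omega,\pi)$ by Lemma~\ref{lm:lambda}.
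\end{proof}

\begin{cor}\label{cor:aksz}
The category $\Cois_n^{s,\nd}$ has duals. Every $s$-shifted symplectic stack $X$ defines a symmetric monoidal functor
\[\mathrm{Bord}_n^{\mathrm{or}}\longrightarrow\Cois_n^s,\qquad M\longmapsto\Map(M_B,X).\]
\end{cor}
\begin{proof}
Both statements hold for $\Lag_n^s$ by \cite{CHS}.
\end{proof}

Assume now that $m=s-n+1\geq2$. Formality of $\bE_m$ as a Hopf operad (see \cite{FW}) gives a symmetric monoidal equivalence $\Alg_{\bP_m}(\cM)\simeq\Alg_{\bE_m}(\cM)$ under $\CAlg(\cM)$, natural in $\cM$. We fix one. As in \cite[3.5]{CPTVV}, the \defterm{quantization} of a $\bP_m$-algebra $A$ is the $\bE_m$-algebra corresponding to $(A\otimes k[\hbar],\hbar\{-,-\})$. Set
\[\mathfrak Q(X)=\alg_n\big(\Alg_{\bE_m}(\Mod_{k[\hbar]}(\cM_X))\big).\]
By Dunn additivity its objects are $\bE_{s+1}$-algebras.

\begin{cor}\label{cor:quant}
For $s>n$, quantization defines a symmetric monoidal functor
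\[\Lag_n^s\longrightarrow\Span_n(\dArt;\mathfrak Q).\]
Its reduction modulo $\hbar$ sends a cell to the underlying cell of commutative algebras $P^\infty$.
\end{cor}
\begin{proof}
Rescaling the bracket and applying formality are symmetric monoidal and natural in $\cM$. They define a map $\fP\to\mathfrak Q$, which we compose with the equivalence of Theorem~\ref{thm:main}.
\end{proof}

\section{Future developments}
Theorem~\ref{thm:main} says nothing about degenerate cells. By \cite{Tom1,Tom2}, every object of $\Cois_n^s$ is described by an $(s+1)$-shifted Lagrangian thickening. One may expect the whole of $\Cois_n^s$ to be equivalent to a category whose cells are Lagrangian correspondences between such thickenings. The transgression of Section~\ref{ssec:trans} requires no non-degeneracy, so it is available for that problem. We do not know how to construct thickenings compatibly with composition in the Morita category.

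\appendix
\section{From formulas to symmetric monoidal categories}\label{app}
For a colored dg operad $Q$, let $\langle Q\rangle$ be the free pretriangulated symmetric monoidal dg category containing a $Q$-algebra. In characteristic zero, $\Alg_Q(\cM)$ is the category of $k$-linear symmetric monoidal functors $\langle Q\rangle\to\cM$, and its sifted colimits are computed color by color.

A formula that builds a $Q$-algebra from algebras over $Q_1,\dots,Q_l$, using finite sums, tensor products and operations, is a symmetric monoidal dg functor $\langle Q\rangle\to\langle Q_1\sqcup\dots\sqcup Q_l\rangle$. Operads and formulas form a $(2,1)$-category with finite products, and $Q\mapsto\Alg_Q(\cM)$ is a product-preserving functor on it, natural in $\cM$. Hence symmetric monoidal structures and functors given by formulas, and identities between them, pass to $\cM$ with all their coherences.

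Two points remain. We must check that the resulting categories are the ones described in the text. We must also allow formulas involving elements of $\DR^p$ or of $V_1\otimes_AV_2$.

We start from the operad of a commutative algebra $A$ with modules $V_i$, and repeat the following step. Let $Q$ be the operad obtained so far. Let $F$ be a direct summand of a tensor product over $A$ of copies of the $V_i$ and of $\Omega^1_A$, defined by a symmetry type. Let $G$ be $A$ or one of the $V_i$, tensored with a finite complex. Let $J:F\to G[1]$ be an $A$-linear chain map given by operations of $Q$. We form $Q'$ by adjoining an $A$-linear operation $h:F\to G$ with $dh=J$.

\begin{lm}\label{lm:ops}
The category $\Alg_{Q'}(\cM)$ is equivalent to the category of $X\in\Alg_Q(\cM)$ with a nullhomotopy of the derived map $J:F(X)\to G(X)[1]$. The same holds for an arbitrary $Q$ if $F$ is a color or the unit and $h$ is only required to be $k$-linear.
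\end{lm}
\begin{proof}
Since $F$ preserves sifted colimits, both categories are monadic over the category of underlying objects. We compare the free objects. Let $X_0$ be a free $Q$-algebra. Let $X_{j+1}$ be the universal $Q$-algebra under $X_j$ with a nullhomotopy of $F(X_j)\to G(X_{j+1})[1]$ extending the one already chosen on $F(X_{j-1})$. The colimit of the $X_j$ is the free object of the second category.

Perform this construction strictly in the universal case, where $\cM$ is the category of colored symmetric sequences of complexes. We use, by induction on the construction of $Q$, that a cell extension of cell $Q$-algebras is a cell extension of the underlying commutative algebras and modules. Thus $F(X_j)$ is a cell extension of the module induced from $F(X_{j-1})$. The algebra $X_{j+1}$ is obtained by attaching one $Q$-algebra cell $h(a)$ for each new module cell $a$. So the strict construction computes the derived one. Its colimit is the strict free $Q'$-algebra, by the strict universal property. The relative version of this construction shows that a cell extension of $Q'$-algebras is one of $Q$-algebras, which continues the induction.

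The general case follows by applying the symmetric monoidal functor to $\cM$ that classifies the generators, since it preserves these cell attachments. The proof of the last statement is the same, with complexes in place of $A$-modules.
\end{proof}

Now let $Q$ be obtained by such $A$-linear steps. Let $F_\alpha$ range over the tensor products and symmetric powers that we need, together with their factors. Let $Q^+$ be the operad with the additional colors $F_\alpha$ whose operations are generated by those of $Q$, by products, symmetrizations and $\ddr$, and by contraction of factors with the multilinear operations of $Q$. We impose all the multilinear identities that hold in every strict $Q$-algebra.

The Leibniz rule expresses these operations on $F_\alpha(X\otimes X')$ in terms of operations on the two factors. The imposed identities are preserved, because the kernel of a tensor product of two linear maps is spanned by the tensors with one factor in a kernel. So the tensor product extends to $Q^+$-algebras.

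\begin{lm}\label{lm:colors}
The left adjoint $\Alg_Q(\cM)\to\Alg_{Q^+}(\cM)$ of restriction is fully faithful and symmetric monoidal. Its value on the color $F_\alpha$ is the derived functor of $F_\alpha$.
\end{lm}
\begin{proof}
The operations of $Q^+$ with inputs among the old colors and output $F_\alpha$ are the multilinear elements of $F_\alpha$ of a free $Q$-algebra. Free $Q$-algebras have cell underlying algebras and modules, so the last claim holds for them. It holds in general because both functors preserve sifted colimits. Applied to the old colors, it says that the unit of the adjunction is an equivalence. The image is stable under tensor products by the K\"unneth formula for the $F_\alpha$.
\end{proof}

We now adjoin a color $W$, operations $w:W\to F_\alpha$, and an element $u$ of $W$, by the $k$-linear case of Lemma~\ref{lm:ops}. Over the image of Lemma~\ref{lm:colors}, this gives the categories $\cB_\Phi$ and $\cB_\Phi\times_\cM\cM_*$. Adjoining elements of the $F_\alpha$ directly gives $\cB\ltimes\Phi$. For $\Phi_R$ one adjoins the components in $\DR^p$ successively.

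The contractions of Section~\ref{sec:lin}, and each arity of $\mu(\omega,\pi)$, are finite sums of composites of operations. The identities we used between them are multilinear and hold in strict algebras, so they hold in $Q^+$. All the functors and identities of the text are therefore formulas in the sense of this appendix.

\begin{thebibliography}{BBBDN}
\bibitem[BBBDN]{BBBDN} C.~Beem, D.~Ben-Zvi, M.~Bullimore, T.~Dimofte, A.~Neitzke, \emph{Secondary products in supersymmetric field theory}, Ann. Henri Poincar\'e 21 (2020).
\bibitem[CHS]{CHS} D.~Calaque, R.~Haugseng, C.~Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, Mem. Amer. Math. Soc. (2025), arXiv:2108.02473.
\bibitem[CPTVV]{CPTVV} D.~Calaque, T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).
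\bibitem[FW]{FW} B.~Fresse, T.~Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Hau1]{Hau1} R.~Haugseng, \emph{The higher Morita category of $E_n$-algebras}, Geom. Topol. 21 (2017).
\bibitem[Hau2]{Hau2} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018).
\bibitem[HMS]{HMS} R.~Haugseng, V.~Melani, P.~Safronov, \emph{Shifted coisotropic correspondences}, J. Inst. Math. Jussieu 21 (2022), arXiv:1904.11312.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Mel]{Mel} V.~Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. 288 (2016).
\bibitem[MS]{MS} V.~Melani, P.~Safronov, \emph{Derived coisotropic structures II: stacks and quantization}, Selecta Math. 24 (2018).
\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).
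\bibitem[Pri1]{Pri1} J.~P.~Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).
\bibitem[Pri2]{Pri2} J.~P.~Pridham, \emph{Quantisation of derived Lagrangians}, Geom. Topol. 26 (2022).
\bibitem[Saf]{Saf} P.~Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018).
\bibitem[Sch]{Sch} C.~Scheimbauer, \emph{Factorization homology as a fully extended topological field theory}, PhD thesis, ETH Z\"urich, 2014.
\bibitem[Tom1]{Tom1} N.~Tomi\'c, \emph{Shifted Lagrangian thickenings of shifted Poisson derived schemes}, arXiv preprint, 2025.
\bibitem[Tom2]{Tom2} N.~Tomi\'c, \emph{AKSZ construction for shifted Poisson structures}, arXiv:2601.04064.
\bibitem[Wei1]{Wei1} A.~Weinstein, \emph{The symplectic ``category''}, Lecture Notes in Math. 905 (1982).
\bibitem[Wei2]{Wei2} A.~Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan 40 (1988).
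\end{thebibliography}
\end{document}
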